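\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bbb}{\mathbf{b}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Poin}{\mathsf{Poin}}
\newcommand{\Num}{\mathsf{Num}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\Rank}{\mathsf{Rank}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\word}{\mathsf{u}}
\newcommand{\extPsi}{\mathsf{ex}\Psi}
\newcommand{\Dfn}[1]{\emph{\bfseries #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{The Poincar\'e-extended $\aaa\bbb$-index by cutting marked chains}
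\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Dorpalen-Barry, Maglione, and Stump expressed the Poincar\'e-extended $\aaa\bbb$-index of an $R$-labeled poset as a sum of monomials, one for each maximal chain with a set of marked edges.
  We give a one-page proof of their theorem from the definitions.
  It consists of one counting lemma and the identity $\aaa=(\aaa-\bbb)+\bbb$.
  We also give short derivations of their applications to conjectures of Maglione--Voll and K\"uhne--Maglione, and show that the substitution formula of Hoster--Stump--Vecchi for arbitrary graded posets follows by linearity.
\end{abstract}

\maketitle

\section{Introduction}

Maglione and Voll computed Igusa zeta functions of hyperplane arrangements from a sum over chains of flats, each weighted by a product of Poincar\'e polynomials~\cite{MV}.
They conjectured that a coarse version of this sum has a numerator without negative coefficients.
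Dorpalen-Barry, Maglione, and Stump settled the conjecture by lifting the numerator to a noncommutative polynomial, the \emph{Poincar\'e-extended $\aaa\bbb$-index}~\cite{DMS}.
Their main theorem says what the coefficients of this polynomial count for any poset with an $R$-labeling.
It implies that, for such posets, a substitution~$\omega$ turns the ordinary $\aaa\bbb$-index into the extended one.
Versions of this substitution go back to Billera, Ehrenborg, and Readdy for oriented matroids~\cite{BER} and to Ehrenborg for distributive lattices~\cite{Ehr}.

\medskip
We know of two proofs of the main theorem.
The original one is an inclusion-exclusion over triples of chains~\cite[Section~4]{DMS}.
The second, by Hoster, Stump, and Vecchi~\cite{HSV}, first establishes the substitution formula for all graded posets by induction on the rank, and then translates it into a statement about labels.

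\medskip
In this note, we give a direct proof.
We start from the combinatorial side and write each letter~$\aaa$ as $(\aaa-\bbb)+\bbb$.
This cuts a marked chain into independent pieces, and the possible pieces in an interval are counted by its Poincar\'e polynomial.
What results is the definition of the extended $\aaa\bbb$-index.
The method is the one used by Stanley and Bj\"orner for unmarked chains, and the statements we prove are all known.
Our contribution is to show that this method gives the whole theorem in one step, and that the case of arbitrary graded posets is a formal consequence.

\medskip
Section~\ref{sec:main} contains the definitions and statements, and Section~\ref{sec:connections} compares the argument with earlier work.
The theorem is proved in Section~\ref{sec:proof}, which relies on no outside result.
Section~\ref{sec:cor} treats the corollaries and is not needed for the theorem.

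\section{The extended $\aaa\bbb$-index and marked chains}
\label{sec:main}

\subsection{Main definitions}

We keep the notation of~\cite{DMS}.
Throughout, $P$ is a finite graded poset of rank $n\geq 1$ with minimum~$\hat 0$ and maximum~$\hat 1$.
(In rank~$0$, both sides of Theorem~\ref{thm:main} equal~$1$.)
Its \Dfn{M\"obius function} is determined by $\mu(X,X)=1$ and $\sum_{X\leq Z\leq Y}\mu(X,Z)=0$ for $X<Y$.
An interval has the \Dfn{Poincar\'e polynomial}
\[
  \Poin([X,Y];y)=\sum_{X\leq Z\leq Y}\mu(X,Z)\,(-y)^{\rank(Z)-\rank(X)}\,.
\]
For a possibly empty chain $\cC=\{\cC_1<\dots<\cC_k\}$ in $P\setminus\{\hat 1\}$, let $\Rank(\cC)$ be its set of ranks, put $\cC_{k+1}=\hat 1$, and set
\[
  \Poin_\cC(P;y)=\prod_{j=1}^k\Poin([\cC_j,\cC_{j+1}];y)\,.
\]
Let $\aaa$ and $\bbb$ be noncommuting variables, both commuting with~$y$.
For $S\subseteq\{0,\dots,n-1\}$, put $\wt_S=w_0\cdots w_{n-1}$, where $w_i=\bbb$ for $i\in S$ and $w_i=\aaa-\bbb$ for $i\notin S$.

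\begin{definition}[{\cite[Definition~2.1]{DMS}}]
\label{def:ext}
  The \Dfn{extended $\aaa\bbb$-index} is the polynomial
  \[
    \extPsi(P;y,\aaa,\bbb)=\sum_{\cC\text{ chain in }P\setminus\{\hat 1\}}\Poin_\cC(P;y)\cdot\wt_{\Rank(\cC)}\,.
  \]
  Its value at $y=0$ is the \Dfn{$\aaa\bbb$-index} $\Psi(P;\aaa,\bbb)=\sum_\cC\wt_{\Rank(\cC)}$.
\end{definition}

An \Dfn{$R$-labeling}~$\lambda$ assigns positive integers to the cover relations of~$P$ so that each interval has exactly one maximal chain whose labels weakly increase from bottom to top.
Fix such a labeling, and let $X<Y$.
A \Dfn{marked chain} of $[X,Y]$ is a pair $(\cM,E)$ of a maximal chain $\cM=\{X=\cM_0\lessdot\dots\lessdot\cM_m=Y\}$ and a set $E\subseteq\{1,\dots,m\}$.
Its \Dfn{weight} is $y^{\#E}$.
We call the cover $\cM_{i-1}\lessdot\cM_i$ \emph{edge~$i$}, write $\lambda_i$ for its label, and say that it is \emph{marked} if $i\in E$.

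Let $\word(\cM)=u_1\cdots u_m$, where $u_i=\bbb$ if $i\geq 2$ and $\lambda_{i-1}>\lambda_i$, and $u_i=\aaa$ otherwise.
The \Dfn{word} of the marked chain is $\word(\cM,E)=v_1\cdots v_m$, where
\begin{equation}
\label{eq:word}
  v_i=\begin{cases}
    \bbb & \text{if } u_i=\aaa \text{ and } i\in E,\\
    \aaa & \text{if } u_i=\bbb \text{ and } i-1\in E,\\
    u_i  & \text{otherwise.}
  \end{cases}
\end{equation}
We say that position~$i$ is \Dfn{controlled} by edge~$i$ if $u_i=\aaa$, and by edge~$i-1$ if $u_i=\bbb$.
Marking or unmarking an edge thus switches exactly the letters in the positions it controls.

\subsection{Main results}

The following is the main theorem of Dorpalen-Barry, Maglione, and Stump.

\begin{thm}[{\cite[Theorem~2.7]{DMS}}]
\label{thm:main}
  For every $R$-labeling of~$P$,
  \[
    \extPsi(P;y,\aaa,\bbb)=\sum_{(\cM,E)}y^{\#E}\cdot\word(\cM,E)\,,
  \]
  summed over the marked chains of $P=[\hat 0,\hat 1]$.
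\end{thm}

\begin{example}
\label{ex:diamond}
  Label the two maximal chains of the Boolean lattice of rank~$2$ by $(1,1)$ and $(2,1)$.
  The eight marked chains have the following words.
  \[
    \begin{array}{c|cccc}
      E & \emptyset & \{1\} & \{2\} & \{1,2\}\\ \hline
      (1,1) & \aaa\aaa & \bbb\aaa & \aaa\bbb & \bbb\bbb\\
      (2,1) & \aaa\bbb & \bbb\aaa & \aaa\bbb & \bbb\aaa
    \end{array}
  \]
  Their weighted sum is $\aaa\aaa+(2y+y^2)\bbb\aaa+(1+2y)\aaa\bbb+y^2\bbb\bbb$.
  Writing $\aaa=(\aaa-\bbb)+\bbb$ turns it into the sum in Definition~\ref{def:ext}, namely
  \[
    (\aaa-\bbb)^2+(1+y)^2\,\bbb(\aaa-\bbb)+2(1+y)\,(\aaa-\bbb)\bbb+2(1+y)^2\,\bbb^2\,.
  \]
  The coefficient of $\bbb(\aaa-\bbb)$, which is the Poincar\'e polynomial, comes from the four words ending in~$\aaa$.
\end{example}

The numerator studied by Maglione and Voll is
\[
  \Num(P;y,t)=\sum_{\cC\text{ chain in }P\setminus\{\hat 0,\hat 1\}}\Poin_{\{\hat 0\}\cup\cC}(P;y)\cdot t^{\#\cC}(1-t)^{n-1-\#\cC}\,.
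\]
The first corollary collects the two statements used in~\cite{DMS} to prove \cite[Conjecture~E]{MV} and the lower bound in \cite[Conjecture~1.4]{KM}.

\begin{corollary}[{\cite[Section~2.2]{DMS}}]
\label{cor:num}
  If $P$ has an $R$-labeling, then $\Num(P;y,t)$ has nonnegative coefficients, and for all $k\geq 0$,
  \[
    [t^k]\ \Num(P;1,t)\geq\binom{n-1}{k}\cdot\Poin(P;1)\,.
  \]
\end{corollary}

Let $\omega$ be the linear map that acts on a word by replacing each factor $\aaa\bbb$ with $(1+y)(\aaa\bbb+y\bbb\aaa)$, each other~$\aaa$ with $\aaa+y\bbb$, and each other~$\bbb$ with $\bbb+y\aaa$.
The second corollary was proved for $R$-labeled posets in \cite[Corollary~2.9]{DMS}.
The general case is \cite[Conjecture~2.10]{DMS} and was first proved by Hoster, Stump, and Vecchi.

\begin{corollary}[\cite{HSV}]
\label{cor:omega}
  Whether or not $P$ has an $R$-labeling,
  \[
    \extPsi(P;y,\aaa,\bbb)=\omega\big(\Psi(P;\aaa,\bbb)\big)\,.
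  \]
\end{corollary}

\section{Connections to earlier proofs}
\label{sec:connections}

At $y=0$, Theorem~\ref{thm:main} is the description of the flag $h$-vector by descents, due to Stanley and Bj\"orner; see \cite{Bjo} and \cite[Theorem~3.14.2]{EC1}.
Our argument then becomes the usual proof, which cuts a maximal chain into increasing pieces.
It is known that this works with any number of increasing chains per interval, as in the work of Ehrenborg and Readdy on labeled digraphs~\cite{ER}.

\begin{remark}[The original proof]
  In \cite[Proposition~4.2]{DMS}, Poincar\'e polynomials are already expanded over chains with decreasing and increasing parts, and Lemma~\ref{lem:rising} rests on the same count.
  The proof in~\cite{DMS} goes on to extract the coefficient of each word from Definition~\ref{def:ext}, which is an alternating sum.
  To cancel its signs, the authors introduce interlacing multichains, sets of triples of chains, and embeddings among these sets.
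  They then classify the triples that survive inclusion-exclusion and match them with marked chains.
  Expanding in the opposite direction creates no signs to cancel, so none of these steps occurs here.
\end{remark}

\begin{remark}[The recursive proof]
  The proof in~\cite{HSV} uses recursions for $\extPsi$ and~$\Psi$, four closed evaluations of~$\omega$, an identity in the incidence algebra, and a computation matching the two recursions.
  This yields Corollary~\ref{cor:omega}, from which Theorem~\ref{thm:main} is obtained using its classical case $y=0$ and \cite[Proposition~5.1]{DMS}.
  Our proof of the theorem uses none of these ingredients and does not involve~$\omega$.
\end{remark}

\begin{remark}[Signed labels]
  Stump~\cite{Stu} reads $\word(\cM,E)$ as the ascent-descent pattern of $(0,\pm\lambda_1,\dots,\pm\lambda_m)$, with minus signs on the marked edges; see also~\cite{HSV}.
  This explains why a cutting argument should apply, and it is the reason for the term \emph{rising} below.
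  To agree with~\eqref{eq:word} when labels repeat, two equal negative entries must count as a descent, much as for Stembridge's enriched $P$-partitions~\cite{Ste}.
  We work with~\eqref{eq:word} itself, so repeated labels need no special treatment.
\end{remark}

\section{Cutting marked chains}
\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}.
Call a marked chain \Dfn{rising} if every letter of its word after the first is~$\aaa$.

\begin{lemma}
\label{lem:rising}
  For $X<Y$, the rising marked chains of $[X,Y]$ have total weight $\Poin([X,Y];y)$.
  Exactly one of them has the word $\aaa\cdots\aaa$, and its weight is~$1$.
\end{lemma}

\begin{proof}
  For $i\geq 2$, Equation~\eqref{eq:word} gives $v_i=\aaa$ in exactly the following cases.
  \[
    \begin{array}{c|cc}
      & i\in E & i\notin E\\ \hline
      i-1\in E    & \lambda_{i-1}>\lambda_i & \text{always}\\
      i-1\notin E & \text{never} & \lambda_{i-1}\leq\lambda_i
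    \end{array}
  \]
  So a marked chain is rising if and only if it runs from~$X$ to some $Z\in[X,Y]$ along marked edges with strictly decreasing labels, and then from~$Z$ to~$Y$ along unmarked edges with weakly increasing labels.
  As $\lambda$ is an $R$-labeling, each~$Z$ admits exactly one such second part.
  The first letter is~$\aaa$ precisely when edge~$1$ is unmarked, that is, when $Z=X$.
  This proves the second claim, and it shows that the total weight is
  \begin{equation}
  \label{eq:total}
    \sum_{X\leq Z\leq Y}d(X,Z)\,y^{\rank(Z)-\rank(X)}\,,
  \end{equation}
  where $d(X,Z)$ counts the strictly decreasing maximal chains of $[X,Z]$, and $d(X,X)=1$.

  It remains to check the classical identity $(-1)^{\rank(Z)-\rank(X)}d(X,Z)=\mu(X,Z)$.
  By the definition of~$\mu$, it suffices to show that~\eqref{eq:total} vanishes at $y=-1$ for all $X<Y$.
  In a maximal chain of $[X,Y]$, let~$j$ be the first edge carrying the smallest label of the chain.
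  Then $u_j=\bbb$ if $j>1$, and $u_{j+1}=\aaa$ if $j<m$, so edge~$j$ controls no position after the first.
  Toggling its mark therefore pairs the rising marked chains having $\#E$ even with those having $\#E$ odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $(\cM,E)$ be a marked chain of~$P$.
  Place the letter $v_{i+1}$ of its word at the element~$\cM_i$, for $0\leq i<n$.
  Each letter then depends only on the labels and marks of the edges of~$\cM$ that meet at its element.
  Writing every~$\aaa$ as $(\aaa-\bbb)+\bbb$ and multiplying out gives
  \[
    \word(\cM,E)=\sum_\cC\wt_{\Rank(\cC)}\,,
  \]
  summed over the subchains $\cC\subseteq\cM\setminus\{\hat 1\}$ that contain every element with letter~$\bbb$.
  Multiply by $y^{\#E}$, sum over $(\cM,E)$, and compare with Definition~\ref{def:ext}.
  It suffices to show, for each chain $\cC=\{\cC_1<\dots<\cC_k\}$ in $P\setminus\{\hat 1\}$, that the marked chains passing through~$\cC$ and having no~$\bbb$ outside~$\cC$ have total weight $\Poin_\cC(P;y)$.

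  Cut a marked chain passing through~$\cC$ at the elements of~$\cC$, and recall that $\cC_{k+1}=\hat 1$, also for $k=0$.
  There is no~$\bbb$ outside~$\cC$ if and only if
  \begin{itemize}
    \item the piece in $[\hat 0,\cC_1]$, present when $\cC_1\neq\hat 0$, has the word $\aaa\cdots\aaa$, and
    \item the piece in $[\cC_j,\cC_{j+1}]$ is rising for $1\leq j\leq k$.
  \end{itemize}
  The pieces can be chosen independently, and their weights multiply.
  By Lemma~\ref{lem:rising}, the total weight is
  \[
    1\cdot\prod_{j=1}^k\Poin([\cC_j,\cC_{j+1}];y)=\Poin_\cC(P;y)\,.\qedhere
  \]
\end{proof}

\section{Deducing the corollaries}
\label{sec:cor}

\subsection{The numerator polynomial}

Both parts of Corollary~\ref{cor:num} come from forgetting the first letter.

\begin{proof}[Proof of Corollary~\ref{cor:num}]
  Consider the $\Z[y]$-linear map that deletes the first letter of a word and then sets $\aaa=1$ and $\bbb=t$.
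  It sends $\wt_S$ to~$0$ if $0\notin S$, and to $t^{\#S-1}(1-t)^{n-\#S}$ if $0\in S$.
  Applying it to Theorem~\ref{thm:main} gives
  \[
    \Num(P;y,t)=\sum_{(\cM,E)}y^{\#E}\,t^{\#\{i\geq 2\,\mid\, v_i=\bbb\}}\,,
  \]
  which proves nonnegativity.

  Now take one of the $\Poin(P;1)$ rising marked chains of~$P$ and a $k$-subset $K\subseteq\{2,\dots,n\}$.
  The labels first decrease strictly and then increase weakly, so $u_2\cdots u_n$ has no factor $\aaa\bbb$.
  Hence the positions $2,\dots,n$ are controlled by distinct edges.
  Toggling the marks of the edges that control~$K$ gives a marked chain with $\{i\geq 2\mid v_i=\bbb\}=K$.
  This marked chain determines~$K$, and toggling again recovers the rising one.
  The construction is thus injective, and the bound follows.
\end{proof}

\subsection{The substitution for arbitrary graded posets}

We first sum over the markings of a single chain.
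The next statement is \cite[Proposition~5.1]{DMS}, and the proof adapts an argument of Liu for permutations \cite[Appendix~A]{DMS}.

\begin{lemma}
\label{lem:omega}
  Every labeled maximal chain~$\cM$ satisfies $\sum_E y^{\#E}\,\word(\cM,E)=\omega(\word(\cM))$.
\end{lemma}

\begin{proof}
  The marks are chosen independently, so the sum has one factor for each edge.
  Edge~$j$ controls two positions if $u_ju_{j+1}=\aaa\bbb$, and it then turns these letters into $\aaa\bbb+y\bbb\aaa$.
  Any other edge either controls one position, turning $\aaa$ into $\aaa+y\bbb$ or $\bbb$ into $\bbb+y\aaa$, or controls none and contributes the scalar $1+y$.
  Each of the $n$ positions is controlled by exactly one of the $n$ edges, so as many edges control none as control two.
  This gives one scalar $1+y$ for each factor $\aaa\bbb$.
\end{proof}

To remove the labeling, we use the standard device of checking a linear identity on a spanning family of posets; compare~\cite{BL}.
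We need Hall's theorem \cite[Proposition~3.8.5]{EC1}, which states that $\mu(X,Z)=\sum_\cD(-1)^{\#\cD-1}$, summed over the chains~$\cD$ with minimum~$X$ and maximum~$Z$.

\begin{proof}[Proof of Corollary~\ref{cor:omega}]
  If $P$ has an $R$-labeling, then Theorem~\ref{thm:main} at $y=0$ gives $\Psi(P)=\sum_\cM\word(\cM)$, and the claim follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:omega}.

  For the general case, fix~$n$ and let~$V$ be the $\Z$-span of the words of length~$n$ that begin with~$\aaa$.
  Pairing each chain $\cC\not\ni\hat 0$ with $\cC\cup\{\hat 0\}$ shows that $\Psi(P)\in V$.
  It suffices to show that $\extPsi(P)=L(\Psi(P))$ for a linear map~$L$ independent of~$P$, and that the $\aaa\bbb$-indices of $R$-labeled posets span~$V$.
  The first paragraph then forces $L=\omega$ on~$V$.

  \smallskip
  \emph{Linearity.}
  By Hall's theorem,
  \[
    \extPsi(P)=\sum_{(\cC,\cD^1,\dots,\cD^k)}\wt_{\Rank(\cC)}\prod_{j=1}^k(-1)^{\#\cD^j-1}(-y)^{\rank(\max\cD^j)-\rank(\cC_j)}\,,
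  \]
  where $\cC=\{\cC_1<\dots<\cC_k\}$ is a chain in $P\setminus\{\hat 1\}$ and $\cD^j$ is a chain in $[\cC_j,\cC_{j+1}]$ with minimum~$\cC_j$.
  Group the terms by the chain $\cF=(\cD^1\cup\dots\cup\cD^k)\setminus\{\hat 1\}$.
  The terms involve only ranks, so the sum of a group depends only on~$n$ and $S=\Rank(\cF)$; call it~$g_S$.
  The $\wt_S$ form a basis of the span of all words of length~$n$, so we may define $L(\wt_S)=g_S$.
  Then $\extPsi(P)=\sum_\cF g_{\Rank(\cF)}=L(\Psi(P))$.

  \smallskip
  \emph{Spanning.}
  Given a word $u=u_1\cdots u_n$ with $u_1=\aaa$, split $\{1,\dots,n\}$ into consecutive blocks by starting a block at each~$i$ with $u_i=\aaa$.
  Let $P_u$ consist of the subsets of $\{1,\dots,n\}$ that meet a block only if they contain all earlier blocks, ordered by inclusion.
  Label each cover by the element it adds.
  This is an $R$-labeling, because for $X\subset Y$ in~$P_u$, adding the elements of $Y\setminus X$ in increasing order never leaves~$P_u$.
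  The label sequences of the maximal chains are the permutations that preserve every block.
  None of them has a descent between two blocks, and exactly one decreases within every block.
  Hence $\Psi(P_u)$ is~$u$ plus a sum of words with fewer letters~$\bbb$.
  By triangularity, the $\Psi(P_u)$ span~$V$.
\end{proof}

\end{document}
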